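\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{On families of $16$-congruent elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are infinitely many pairs of geometrically
non-isogenous elliptic curves over $\Q$ whose $16$-torsion subgroups
are symplectically isomorphic over $\Q(i)$. In particular, the two
curves in each pair have the same $16$-division field over $\Q$.
We also construct infinite families of $16$-congruent elliptic curves
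over a positive proportion of all quadratic fields. These families
come from curves of genus $0$ and $1$ on the surface of general type
that parametrises symplectic $16$-congruences. We find short equations
for this surface over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

An {\em $n$-congruence} between elliptic curves $E$ and $E'$ over a
field $K$ is an isomorphism of Galois modules $E[n] \to E'[n]$. It
raises the Weil pairing to some power $k$, and we call it {\em direct}
if $k=1$. We write $Z(n,k)$ for the surface parametrising
$n$-congruences of power $k$. Isogenies are an obvious source of
congruences, so we look for pairs that are {\em geometrically
non-isogenous}, that is, not isogenous over the algebraic closure.

A single such pair can be found for any $n$ by enlarging the field.
The following question is much more restrictive.
\begin{quote}
For which $n$, and which number fields $K$, are there infinitely many
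pairs of geometrically non-isogenous $n$-congruent elliptic curves
over $K$?
\end{quote}
Here and below we count pairs by their $j$-invariants.

Kani and Schanz \cite[Theorem 4]{KS} proved that $Z(n,k)$ is of general
type for all $n \ge 13$. In this range one expects infinite families
to come only from a few curves of genus $0$ or $1$. Fisher \cite{F13}
computed the surfaces $Z(13,k)$ and found such curves, giving infinitely
many $13$-congruent pairs over $\Q$. Frengley \cite{Fr12,FrT} treated
$n=12$ and $n=14$, and the account in \cite[Section 1]{FrH} lists
infinite families for all $n \le 14$.

Some results at higher level are known. Frengley \cite{FrQ} found
infinite families of congruences between quadratic twists, for certain
$n$ up to $36$, including $n=16$ with power $3$. The two curves in such
a pair have the same $j$-invariant. For $n=17$ there are two known
non-isogenous pairs over $\Q$, up to twist, and Fisher \cite{F17}
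conjectures that there are no others for any prime $n \ge 17$. Bakker
and Tsimerman \cite{BT} showed that for large primes $p$, all
non-isotrivial families of $p$-congruent pairs over curves of genus at
most $1$ consist of isogenous curves.

In this paper we reach $n=16$.

\begin{Theorem}
\label{thm:main}
There are infinitely many pairs of geometrically non-isogenous elliptic
curves $E$ and $E'$ over $\Q$ that are directly $16$-congruent over
$\Q(i)$. For each of these pairs we have $\Q(E[16]) = \Q(E'[16])$.
\end{Theorem}

We also obtain infinite families over $\Q(\sqrt{2})$, over
$\Q(\sqrt{-2})$, and over a positive proportion of all quadratic fields.
We know of no earlier infinite family of geometrically non-isogenous
$n$-congruent pairs, over any fixed number field, with $n \ge 16$.
One would most like the congruences themselves to be defined over $\Q$.
We do not achieve this, and we do not know whether it is possible; see
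Remark~\ref{rem:overQ}.

As in \cite{F13}, we compute the surface as a quotient of
$X(n) \times X(n)$ and then look for curves on it. The modular curve
$X(16)$ has genus $81$, but its function field is generated by a few
radicals. We use these in place of invariant theory. This leads to a
criterion for $16$-congruence whose proof needs no computer calculation.

Our results are stated in full in Section~\ref{sec:results}.
Section~\ref{sec:X16} collects the facts we need about $X(16)$. We
derive the equations for $Z(16,1)$ in Section~\ref{sec:Z}, construct
the families in Section~\ref{sec:curves}, and give a numerical example
in Section~\ref{sec:ex}. All fields have characteristic $0$.

\section{Statement of results}
\label{sec:results}

\subsection{A criterion for $16$-congruence}
We call a cubic $f \in K[z]$ {\em admissible} if the eighth powers of
its roots $z_1,z_2,z_3$ are distinct and non-zero. It then determines
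two elliptic curves over $K$,
\begin{equation}
\label{curves}
E_f : y^2 = \prod_{i=1}^3 (x - z_i^8), \qquad
E'_f : y^2 = \prod_{i=1}^3 (x + z_i^{-8}),
\end{equation}
and two elements of $K$,
\[
G = \prod_{i<j} \frac{z_i^2+z_j^2}{z_i z_j}, \qquad
H = 2 \prod_{i<j} \frac{z_i^4+z_j^4}{z_i^2 z_j^2}.
\]
Both $G$ and $H$ are unchanged when the roots are rescaled or inverted.

\begin{Theorem}
\label{thm:crit}
Let $f \in K[z]$ be an admissible cubic. If there exist $v,w \in K$ with
\begin{equation}
\label{vw}
w^2 = H \qquad \text{and} \qquad v^2 = w\, G\, (w+G-4),
\end{equation}
then $E_f$ and $E'_f$ are directly $16$-congruent over $K$.
\end{Theorem}

\subsection{The surface $Z(16,1)$}
The criterion accounts for the generic direct $16$-congruence. After a
change of coordinates it gives the following model. We put
\[ \xi = r + \frac{1}{2r} \qquad \text{and} \qquad A = 5-(3+\xi)s. \]

\begin{Theorem}
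\label{thm:Z}
(i) The surface $Z(16,1)$ is birational over $\Q$ to the surface
\begin{equation}
\label{Z}
\begin{aligned}
\gamma^2 &= (2r^2-1)(2rs-1)(2rs+2r^2-4r+1), \\
\delta^2 &= A^2 - (3-s)^3(1-s).
\end{aligned}
\end{equation}
Swapping the two elliptic curves corresponds to
$\delta \mapsto -\delta$.

(ii) Let $(r,s,\gamma,\delta)$ be a $K$-point of \eqref{Z} for which
\begin{equation}
\label{cubic}
f(z) = (A+\delta)(z^3-z^2) + (3-s)(1-s)z - (1-s)^2
\end{equation}
is an admissible cubic. Then $E_f$ and $E'_f$ are directly
$16$-congruent over $K$.
\end{Theorem}

The first equation in \eqref{Z} is a conic over $\Q(r)$ with a rational
point. So the quotient of $Z(16,1)$ by the swap is rational over $\Q$.
This is the case $(16,1)$ of a conjecture of Frengley
\cite[Section 1]{FrH}.

\subsection{Infinite families}
We define a cubic
\[
f_t(z) = z^3 - (t-1)z^2 + (t^2-t+1)z
   - \frac{(t^2-t+1)(2t^3-2t^2+3t-1)}{2t^2-4t+3}
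\]
and a genus $1$ curve
\[ C_1 : \quad y^2 = 4t^4-4t^3+8t^2-4t+3. \]

\begin{Theorem}
\label{thm:fam}
(i) The set $C_1(\Q)$ is infinite. For all but finitely many
$(t,y) \in C_1(\Q)$, the elliptic curves $E_{f_t}$ and $E'_{f_t}$ over
$\Q$ are geometrically non-isogenous, and are directly $16$-congruent
over $\Q(i)$. Infinitely many pairs of $j$-invariants occur.

(ii) Let $K$ be a number field over which $y^2=x^3+1$ has positive
rank. Then there are infinitely many pairs of geometrically
non-isogenous, directly $16$-congruent elliptic curves over $K$. This
applies to $\Q(\sqrt{2})$, and to a positive proportion of quadratic
fields ordered by absolute discriminant.

(iii) There is such a pair over the rational function field
$\Q(\sqrt{-2})(t)$, and it specialises to infinitely many such pairs
over $\Q(\sqrt{-2})$.

(iv) Consider the pairs of elliptic curves over $\Q$ that are directly
$16$-congruent over some quadratic field, depending on the pair. Their
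pairs of $j$-invariants are Zariski dense in the plane.
\end{Theorem}

Theorem~\ref{thm:main} follows from part (i), since by the Weil pairing
both $16$-division fields contain $\Q(i)$.

\section{The modular curve $X(16)$}
\label{sec:X16}

Let $Y/\Q$ be the curve parametrising elliptic curves $E$ with a
symplectic isomorphism $E[16] \cong \mu_{16} \times \Z/16\Z$. Let
$X = X(16)$ be its compactification. The group
$\Gamma = \SL_2(\Z/16\Z)/\{\pm 1\}$, of order $1536$, acts faithfully
on $X$ over $\Qbar$, with quotient the $j$-line.

We write the universal elliptic curve over $\Q(X)$ as
\[ \EE : \quad y^2 = (x-e_1)(x-e_2)(x-e_3), \]
and put $a_1=e_2-e_3$, $a_2=e_3-e_1$, $a_3=e_1-e_2$. All $4$-torsion
points of $\EE$ are defined over $\Qbar(X)$, so each $a_i$ is a square
in this field. We identify $Y(\C)$ with the quotient of the upper half
plane by $\Gamma(16)$, and number the $e_i$ so that
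\[ \lambda = -a_3/a_1, \qquad 1-\lambda = -a_2/a_1, \]
where $\lambda(\tau)$ is Legendre's function, vanishing at the cusp
$\infty$. The map $\lambda : Y \to {\mathbb P}^1 \setminus
\{0,1,\infty\}$ is \'etale.

We use the classical fact that Hermite's functions $\lambda^{1/8}$ and
$(1-\lambda)^{1/8}$ are invariant under $\Gamma(16)$; see \cite{KF}.
Thus each ratio $a_i/a_j$ is the eighth power of a unit on $Y_{\Qbar}$.
Let $h = (1-\lambda)^{1/4}$, with the branch chosen so that
$h(\infty)=1$.

\begin{Lemma}
\label{lem:X1}
The function $2(1+h^2)$ is a square in $\C(X)$. If $w_0$ is either of
its square roots, then $w_0(1+h)(w_0+1+h)$ is also a square in $\C(X)$.
\end{Lemma}

\begin{proof}
We work with the variable $\tau_1 = \tau/2$. A matrix
$(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}) \in \Gamma(16)$
acts on $\tau_1$ as
$(\begin{smallmatrix} a & b/2 \\ 2c & d \end{smallmatrix})
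\in \Gamma_1(16)$. So it suffices to find the square roots on the
curve $X_1(16)$ uniformised by $\tau_1$.

In this variable $\lambda$ is a coordinate on $X_0(4)$, with values
$0,1,\infty$ at the cusps $\infty, 0, 1/2$. The cover
$X_0(16) \to X_0(4)$ is cyclic of degree $4$, with group generated by
$(\begin{smallmatrix} 1 & 0 \\ 4 & 1 \end{smallmatrix})$. It is totally
ramified above the cusps $0$ and $1/2$, and unramified elsewhere.
Hence $h$ is a coordinate on $X_0(16)$. The generator multiplies $h$ by
a primitive fourth root of unity, and permutes the cusps
$\infty, 1/4, 1/8, -1/4$ cyclically.

The cover $X_1(16) \to X_0(16)$ is also cyclic of degree $4$, and is
unramified away from the cusps. At a cusp of denominator $c \mid 16$
its ramification index is $\gcd(c,16/c)$. We therefore have
\[
\begin{array}{c|ccccc}
\text{cusp} & 0 & 1/2 & \pm 1/4 & 1/8 & \infty \\ \hline
\text{value of } h & 0 & \infty & \pm i & -1 & 1 \\
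\text{ramification index} & 1 & 2 & 4 & 2 & 1
\end{array}
\]
The intermediate double cover is branched at $h = \pm i$, so it is the
conic $w_0^2 = 2(1+h^2)$. The curve $X_1(16)$ is the double cover of
this conic branched at the six points above $h = \pm i, -1, \infty$.

Since $(w_0+1+h)(w_0-1-h) = (1-h)^2$, the only zero of $w_0+1+h$ on the
conic is a double zero. It follows that $w_0(1+h)(w_0+1+h)$ has odd
order at exactly the same six points. A double cover of a conic over
$\C$ is determined by its branch points, so this function is a square
on $X_1(16)$.
\end{proof}

We write $(P,P')$ for a point of $X \times X$. A function on
$X \times X$ is {\em symmetric} if it is unchanged by swapping $P$
and $P'$.

\begin{Lemma}
\label{lem:square}
Let $g \in \Qbar(X \times X)^\times$ be symmetric, with even order
along every prime divisor of $Y \times Y$. Expand $g$ in a local
parameter at $P'=\infty$. If the leading coefficient is a square in
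$\C(X)$, then $g$ is a square in $\Qbar(X \times X)$.
\end{Lemma}

\begin{proof}
It suffices to work over $\C$. The function $g$ defines a class in
\[ H^1(Y \times Y,\Z/2\Z) = H^1(Y,\Z/2\Z) \oplus H^1(Y,\Z/2\Z). \]
So $g = g_1(P) g_2(P')$ up to squares, for some
$g_1,g_2 \in \C(X)^\times$. The leading coefficient in the statement
equals $g_1$ up to squares. Thus $g_1$ is a square, and by symmetry so
is $g_2$.
\end{proof}

\section{Equations for $Z(16,1)$}
\label{sec:Z}

The surface $Z(16,1)$ is birational over $\Q$ to the quotient of
$X \times X$ by the diagonal action of $\Gamma$; see \cite{KS} and
\cite[Lemma 3.2]{F13}. We put
\[ M = \Qbar(X \times X), \qquad F = \Q(Z(16,1)), \qquad
\GG = \Gal(M/F). \]
The group $\GG$ is generated by $\Gamma$ and $\Gal(\Qbar/\Q)$, so it
preserves the diagonal $\Delta \subset X \times X$. We use $\Delta$ to
normalise all the radicals that occur. Objects pulled back from the
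second copy of $X$ are marked with a prime.

\subsection{Functions on $X(16) \times X(16)$}
Choose $g_{ij} \in \Qbar(X)$ with $g_{ij}^8 = a_i/a_j$. We define
$z_1,z_2,z_3 \in M$ by
\[ z_i/z_j = g_{ij}(P')/g_{ij}(P), \qquad z_1+z_2+z_3 = 3. \]
The ratios $z_i/z_j$ are units on $Y \times Y$, are independent of the
choice of the $g_{ij}$, and are inverted by swapping $P$ and $P'$.
Each $z_i$ equals $1$ on $\Delta$.

By construction there is $c \in M^\times$ with $a_i' = c\, a_i z_i^8$
for all $i$. The vector $(a_1,a_2,a_3)$ is therefore orthogonal to both
$(1,1,1)$ and $(z_1^8,z_2^8,z_3^8)$. Hence for some
$\kappa \in M^\times$ we have
\begin{equation}
\label{kappa}
z_2^8 - z_3^8 = \kappa a_1, \qquad z_3^8 - z_1^8 = \kappa a_2, \qquad
z_1^8 - z_2^8 = \kappa a_3.
\end{equation}
For $i \ne j$, the zero locus of $(z_i/z_j)^8 - 1$ on $Y \times Y$ is
$\{\lambda = \lambda'\}$. Since $\lambda$ is \'etale, the order of
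vanishing along each component is $1$.

We now regard $G$ and $H$ as symmetric functions on $X \times X$. On
$\Delta$ they take the values $8$ and $16$.

\begin{Lemma}
\label{lem:vw}
There exist symmetric functions $v,w \in M$ satisfying \eqref{vw},
with $w=4$ and $v=16$ on $\Delta$.
\end{Lemma}

\begin{proof}
Put $u_i = z_i^2$ and $V = \prod_{i<j}(u_i-u_j)/(u_1u_2u_3)$. Expanding
both sides shows that
\begin{equation}
\label{HGV}
H = (G-4)^2 + V^2.
\end{equation}
Let $D$ be a prime divisor of $Y \times Y$. If $D$ is not contained in
$\{\lambda=\lambda'\}$, then $G$, $H$ and $V$ are units along $D$.
Otherwise each ratio $u_i/u_j$, with $i \ne j$, agrees with a fourth
root of unity to order exactly $1$ along $D$. Up to permuting the
indices, the orders along $D$ are then as follows.
\[
\begin{array}{c|ccc}
(u_1:u_2:u_3) \text{ on } D & H & G & V \\ \hline
(1:1:1) & 0 & 0 & 3 \\
(1:1:-1) & 0 & 2 & 1 \\
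(1:1:\pm i) & 2 & 0 & 1 \\
(1:-1:i) & 2 & 1 & 0
\end{array}
\]
As $P' \to \infty$ we have $\varepsilon = z_3/z_2 \to 0$ and
$u_1/u_2 \to h(P)$. So, to leading order,
\[ G \sim (1+h)\,\varepsilon^{-2}, \qquad
   H \sim 2(1+h^2)\,\varepsilon^{-4}. \]
Lemmas~\ref{lem:X1} and~\ref{lem:square} now show that $H = w^2$ for
some $w \in M$. We choose the sign so that $w=4$ on $\Delta$. This
normalisation is preserved by the swap, so $w$ is symmetric.

Next we check that $g = wG(w+G-4)$ has even order along every $D$. The
functions $w \pm (G-4)$ are regular on $Y \times Y$, and by \eqref{HGV}
their product is $V^2$. So $g$ is a unit along $D$ unless $D$ appears
in the table.
\begin{itemize}
\item In the first two rows $w$ is a unit, so at most one of
$w \pm (G-4)$ vanishes. Both therefore have even order, as does $G$.
\item In the third row $w$ and $V$ have order $1$, so $G-4$ vanishes.
Both of $w \pm (G-4)$ then have order $1$, and $g$ has order $2$.
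\item In the last row $w+G-4$ is a unit, and $g$ has order $2$.
\end{itemize}
Finally $g \sim w_0(1+h)(w_0+1+h)\,\varepsilon^{-6}$, where
$w_0^2 = 2(1+h^2)$. The same two lemmas show that $g=v^2$ for some
$v \in M$. Since $g=256$ on $\Delta$, we may take $v=16$ there, and
then $v$ is symmetric.
\end{proof}

\subsection{The function field}
Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric
polynomials in the $z_i$.

\begin{Lemma}
\label{lem:field}
We have $F = \Q(\sigma_2,\sigma_3,v,w)$, and this field has degree $4$
over $\Q(\sigma_2,\sigma_3)$.
\end{Lemma}

\begin{proof}
An element of $\GG$ permutes the $2$-torsion points of $\EE$ and $\EE'$
in the same way. It therefore acts on the functions
$(z_i/z_j)^8 = a_i' a_j/(a_i a_j')$ by permuting the indices. Since
$z_i/z_j$ is the only eighth root that equals $1$ on $\Delta$, it
permutes the $z_i$. In the same way it fixes $w$, and then $v$, since
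each is determined by its square and its non-zero rational value on
$\Delta$. Thus $\Q(\sigma_2,\sigma_3,v,w) \subset F$.

We compare degrees over $\Q(j,j')$. By \eqref{kappa}, the eighth powers
of $z_1/z_3$ and $z_2/z_3$ generate $\Q(\lambda,\lambda')$. So
$\Q(z_1,z_2,z_3)$ has degree $64 \cdot 36$ over $\Q(j,j')$. The subfield
$\Q(\sigma_2,\sigma_3)$ contains $j$ and $j'$, and has degree
$64 \cdot 36/6 = 384$ over $\Q(j,j')$.

On the projective plane with coordinates $(z_1:z_2:z_3)$, the function
$H$ has simple zeros along $z_1^4+z_2^4=0$. So adjoining $w$ doubles
the degree. Along $z_1^2+z_2^2=0$ the function $G$ has simple zeros,
while $H$ and $V$ are units. By \eqref{HGV}, the function $wG(w+G-4)$
has order $1$ above these lines, so adjoining $v$ doubles the degree
again. The total is $1536 = |\Gamma| = [F:\Q(j,j')]$.
\end{proof}

\subsection{The quadratic twist}
A point on $Z(16,1)$ gives a congruence only after a suitable quadratic
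twist of one of the curves. We show that \eqref{curves} is the correct
choice.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
First take $K=F$ and $f = \prod (z-z_i)$. By \eqref{kappa}, the curve
$E_f$ is isomorphic over $M$ to the quadratic twist of $\EE$ by
$\kappa$. We also have
\[ z_3^{-8} - z_2^{-8} = \frac{\kappa a_1'}{c\,(z_1z_2z_3)^8}, \]
together with its cyclic permutations. Here $c = a_1'/(a_1z_1^8)$ is a
square in $M$. So $E'_f$ is isomorphic over $M$ to the quadratic twist
of $\EE'$ by the same element $\kappa$.

The level structures on $\EE$ and $\EE'$ therefore give a direct
$16$-congruence $\phi : E_f[16] \to E'_f[16]$ over $M$, well defined up
to sign. The elements of $\GG$ change both level structures in the same
way, so each of them takes $\phi$ to $\pm \phi$. We must show that the
sign is always $+$.

Since $\Gamma$ acts faithfully on $\Delta$, the extension $M/F$ is
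unramified along $\Delta$. Choose $\pi \in F$ vanishing to order $1$
there. Twisting both curves by $\pi$ does not affect the signs, and
replaces them by
\[
y^2 = \prod_{i=1}^3 \Big(x - \frac{z_i^8-1}{\pi}\Big)
\qquad \text{and} \qquad
y^2 = \prod_{i=1}^3 \Big(x - \frac{1-z_i^{-8}}{\pi}\Big).
\]
These equations have the same reduction along $\Delta$. The reduction
is smooth, because each $z_i^8-z_j^8$ vanishes to order exactly $1$. On
$\Delta$ the curves $\EE$ and $\EE'$ coincide, as do their level
structures. So the reduction of $\phi$ is induced by an automorphism of
the reduced curve. This curve has non-constant $j$-invariant, so the
automorphism is $\pm 1$. Since $\GG$ preserves $\Delta$, every conjugate
of $\phi$ has the same reduction as $\phi$, and cannot be $-\phi$.
Hence $\phi$ is defined over $F$.

Now let $U/\Q$ be the variety of triples $(f,v,w)$, where $f$ is a monic
admissible cubic and \eqref{vw} holds. By \eqref{HGV} we have
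$vw \neq 0$ on $U$, so $U$ is \'etale over an open subset of
${\mathbb A}^3$. By Lemma~\ref{lem:field} it is irreducible, with
function field $F(b)$, where $b$ rescales the roots. Rescaling the roots
by an element of the base field does not change the isomorphism classes
of $E_f$ and $E'_f$. So $\phi$ is a section, over the generic point, of
the $U$-scheme of symplectic isomorphisms $E_f[16] \to E'_f[16]$. This
scheme is finite \'etale and $U$ is smooth, so the section extends over
$U$. Specialising at a $K$-point proves the theorem.
\end{proof}

\subsection{A change of coordinates}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
For a cubic whose roots have elementary symmetric polynomials
$\sigma_1,\sigma_2,\sigma_3$, we put
\[ \alpha = \sigma_1^3/\sigma_3, \qquad \beta = \sigma_2^3/\sigma_3^2,
\qquad \nu = \sigma_1\sigma_2/\sigma_3. \]
Then $\alpha\beta=\nu^3$, and after rescaling its roots a general cubic
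becomes $\alpha(z^3-z^2)+\nu z-1$. Inverting the roots swaps $\alpha$
and $\beta$. Writing $G$ and $H$ in terms of the $\sigma_i$ gives
\begin{align*}
G &= \nu^2+4\nu-1-2(\alpha+\beta), \\
H &= \big(G+(\nu+1)(\nu-3)\big)^2 - 2(\nu-1)^2(\nu-3)^2.
\end{align*}
We substitute
\[ \nu = \frac{3-s}{1-s}, \qquad \alpha = \frac{A+\delta}{(1-s)^2},
\qquad \beta = \frac{A-\delta}{(1-s)^2}. \]
The cubic becomes a multiple of \eqref{cubic}, and the relation
$\alpha\beta=\nu^3$ becomes the second equation in \eqref{Z}. Writing
$m = 2/(1-s)$, we find that
\[ G = m^2 s(\xi+s-2), \qquad H = m^4s^2(\xi^2-2). \]
So $w = m^2 s\big(r-\frac{1}{2r}\big)$ satisfies $w^2=H$. Moreover
$w+G-4 = m^2(2rs-1)$, and hence
\[ wG(w+G-4) = \Big(\frac{m^3 s}{2r}\Big)^2
   (2r^2-1)(2rs-1)(2rs+2r^2-4r+1). \]
Taking $v = m^3 s\gamma/(2r)$, part (ii) follows from
Theorem~\ref{thm:crit}.

These formulae can be inverted: we recover $s$ from $\nu$, then $r$
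from $w+G-4$, then $\delta$ from $\alpha-\beta$ and $\gamma$ from $v$.
So Lemma~\ref{lem:field} gives the birational equivalence in (i). The
swap fixes $\nu$, $v$ and $w$, and interchanges $\alpha$ and $\beta$.
It therefore acts as $\delta \mapsto -\delta$.
\end{proof}

\section{Curves of small genus on $Z(16,1)$}
\label{sec:curves}

\subsection{Ruling out isogenies}
Let $C$ be a smooth projective geometrically irreducible curve over a
number field $K$. Suppose that $r,s,\delta \in K(C)$ satisfy the second
equation in \eqref{Z}, with $s$ non-constant. Let $f$ be the cubic
\eqref{cubic}. We write $\Sigma$ for the set of geometric points of $C$
at which $s=1$ and
\[ A \notin \{0,\ 1/2,\ 1,\ 2 \pm \sqrt{2},\ \infty\}. \]

\begin{Lemma}
\label{lem:noniso}
Suppose that $C$ has genus $1$ and $\Sigma$ is non-empty, or that $C$
has genus $0$ and $|\Sigma| \ge 3$. Then at all but finitely many points
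of $C(K)$, the cubic $f$ is admissible and the curves $E_f$ and $E'_f$
are geometrically non-isogenous. Each pair of $j$-invariants occurs
only finitely often.
\end{Lemma}

\begin{proof}
We first show that at each point of $\Sigma$, exactly one of $j=j(E_f)$
and $j'=j(E'_f)$ has a pole. At such a point $\delta=\pm A$. Changing
the sign of $\delta$ swaps $j$ and $j'$, so we may assume $\delta=A$.

Put $\varepsilon=1-s$. One root of $f$ tends to $1$. The other two are
asymptotic to $\varepsilon\zeta_1$ and $\varepsilon\zeta_2$, where
$\zeta_1,\zeta_2$ are the roots of $2A\zeta^2-2\zeta+1$. We have
\[ \zeta_1/\zeta_2 + \zeta_2/\zeta_1 = 2/A-2
   \notin \{0, \pm 2, \pm\sqrt{2}\}, \]
and so $\zeta_1^8 \neq \zeta_2^8$. In particular $f$ is admissible over
$K(C)$. The $z_i^8$ tend to $1,0,0$, so $j$ has a pole. The
$\varepsilon^8 z_i^{-8}$ tend to the distinct values
$0,\zeta_1^{-8},\zeta_2^{-8}$, so $j'$ is regular. This proves the
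claim, and shows that $(j,j')$ is non-constant.

We may enlarge $K$ so that the points of $\Sigma$ are rational. Choose
a finite set of primes $S$ such that $C$ has a smooth model outside
$S$, and the following holds. Along the section defined by each point
of $\Sigma$, both $1/j$ and $j'$ are regular if $j$ has the pole, and
both $j$ and $1/j'$ are regular if $j'$ has the pole.

Suppose a point of $C(K)$ is congruent to a point of $\Sigma$ modulo a
prime outside $S$. At this prime one of the two elliptic curves has
potentially multiplicative reduction, and the other has potentially
good reduction. So they are not geometrically isogenous. The remaining
points of $C(K)$ are $S$-integral points of $C \setminus \Sigma$, and
by Siegel's theorem there are only finitely many.
\end{proof}

In the next two subsections, $r$ is a rational function of degree $2$
in $t$, and $s=1$ at the roots of an irreducible cubic in $\Q[t]$. At
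such a root we have $A = 2-r-1/(2r)$. Each step in the tower
$\Q(A) \subset \Q(r) \subset \Q(t)$ has degree at most $2$, so $A$ has
degree $3$ over $\Q$. These points therefore belong to $\Sigma$.

\subsection{A family over $\Q$}
We prove Theorem~\ref{thm:fam}(i). Put
\begin{align*}
a &= t^2-t+1, & b &= 2t^2-4t+3, \\
d &= 2t^2-2t+1, & e &= 2t^3-2t^2+3t-1,
\end{align*}
and $q = 4t^4-4t^3+8t^2-4t+3$. We take
\[ r = -a/t, \qquad s = t(2t^2+1)/d. \]
Then $1-s = -e/d$ and $3-s = -(t-1)b/d$. Moreover
\[ 2A = \frac{b(2t^4-6t^3+9t^2-8t+4)}{ad}
      = \frac{ab^2}{d^2} + \frac{(t-1)^3be}{ad^2}. \]
The two terms on the right have product $(3-s)^3(1-s)$. So the second
equation in \eqref{Z} holds with $\delta = ab^2/d^2 - A \in \Q(t)$.
The substitution $z \mapsto e/(bz)$ takes the roots of \eqref{cubic} to
the roots of $f_t$. The two cubics therefore have the same $G$ and $H$,
and give the same unordered pair of $j$-invariants.

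For the first equation in \eqref{Z} we compute
\[ 2rs-1 = -q/d, \qquad 2rs+2r^2-4r+1 = (2r^2-1)/d. \]
Thus
\begin{equation}
\label{minusq}
\gamma^2 = -q \cdot \big((2r^2-1)/d\big)^2.
\end{equation}
At a rational point of $C_1$ the value of $q$ is a square, so $\gamma$
lies in $\Q(i)$. By the proof of Theorem~\ref{thm:Z}, the equations
\eqref{vw} for $f_t$ are then soluble in $\Q(i)$, apart from finitely
many values of $t$. Theorem~\ref{thm:crit} gives the congruence. The
cubic $e$ is irreducible over $\Q$, so Lemma~\ref{lem:noniso} applies
to $C_1$.

It remains to show that $C_1(\Q)$ is infinite. Substituting
$y = 2t^2-t-x/4$ in the equation for $C_1$ gives a quadratic in $t$.
Taking its discriminant shows that $C_1$ is birational over $\Q$ to
\[ \eta^2 = x^3+8x^2-32x-272. \]
This elliptic curve has the point $(-7,1)$, whose double has
$x$-coordinate $33/4$. By the Nagell--Lutz theorem, the point has
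infinite order. \qed

\subsection{A family over many quadratic fields}
We prove Theorem~\ref{thm:fam}(ii). We take
\[ r = \frac{t(1+t)}{1-t}, \qquad s = \frac{(1-t)(2t^2+4t-1)}{2t}. \]
Then
\[ 2rs-1 = (t+2)(2t^2+2t-1), \qquad 2rs+2r^2-4r+1 = t(2r^2-1), \]
and the equations \eqref{Z} become
\begin{align*}
\gamma^2 &= t(t+2)(2t^2+2t-1) \cdot (2r^2-1)^2, \\
\delta^2 &= -t(t+2) \cdot
  \left( \frac{(2t^2+1)(2t^4+4t^3+t^2+2t-1)}{4t^2(t+1)} \right)^2.
\end{align*}
So we need both $-t(t+2)$ and $1-2t-2t^2$ to be squares. We meet the
first condition by putting $t=-2/(1+u^2)$. The second then defines the
genus $1$ curve
\[ C_2 : \quad y^2 = u^4+6u^2-3. \]
This curve has rational points at infinity, so it is isomorphic over
$\Q$ to its Jacobian
\[ y^2 = x(x^2-12x+48) = (x-4)^3+64, \]
and hence to $y^2=x^3+1$. We have $s=1$ at the roots of the irreducible
cubic $2t^3+2t^2-3t+1$. The first assertion of (ii) now follows from
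Theorem~\ref{thm:Z}(ii) and Lemma~\ref{lem:noniso}.

The quadratic twist $y^2=x^3+8$ has the point $(2,4)$, whose double has
$x$-coordinate $-7/4$. This deals with $K=\Q(\sqrt{2})$. Finally, Kriz
and Li \cite{KL} proved that if an elliptic curve over $\Q$ has a
rational $3$-isogeny, then a positive proportion of its quadratic twists
have analytic rank $1$. These twists have rank $1$ by the theorems of
Gross--Zagier and Kolyvagin. This applies to $y^2=x^3+1$, on which
$(0,1)$ has order $3$. \qed

\subsection{A rational curve}
We prove Theorem~\ref{thm:fam}(iii). Let $\theta=\sqrt{-2}$, and put
\[ s = 2-\xi+\frac{\theta}{2}\Big(r-\frac{1}{2r}\Big), \qquad
   \delta = \frac{(2r^2-1)(6r^2-2\theta r-3)}{8r^2}. \]
These satisfy the second equation in \eqref{Z}. With
$\gamma=(2r^2-1)y$, the first equation becomes
\[ C_3 : \quad y^2 = \tfrac{1}{2} - r^2 - \theta(r-1)^2. \]
This is a smooth conic containing the point $(r,y)=(1,\theta/2)$. So
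its function field is a rational function field over $\Q(\theta)$.

We have $s=1$ at $r=\theta/2$ and at $r=(4-\theta)/6$, where $A=2$ and
$A=2/3$ respectively. At neither value is $y$ zero, so $|\Sigma| \ge 4$.
We conclude by Theorem~\ref{thm:Z}(ii) and Lemma~\ref{lem:noniso}. The
pair over the function field is itself geometrically non-isogenous,
since its $j$-invariants have different poles. \qed

\subsection{Varying the quadratic field}
We prove Theorem~\ref{thm:fam}(iv). The second equation in \eqref{Z}
defines a genus $1$ fibration over the $r$-line. It has two sections
over $\Q$, given by $s=1$ and $\delta = \pm(2-\xi)$. They meet when
$\xi=2$, on the smooth fibre
\[ \delta^2 = (1-s)(s^3-9s^2+2s-2). \]
Specialisation to a smooth fibre is injective on torsion, so the
difference of the two sections has infinite order. The rational points
$(r,s,\delta)$ are therefore Zariski dense on this surface.

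Outside a proper closed subset, each such point gives an admissible
cubic $f \in \Q[z]$. By Theorem~\ref{thm:Z}(ii), the curves $E_f$ and
$E'_f$ are directly $16$-congruent over $\Q(\gamma)$, which has degree
at most $2$. Since the map $(j,j')$ is dominant, the result follows.
\qed

\section{An example}
\label{sec:ex}

The curve $C_1$ has the rational point $(t,y)=(-1/8,\,61/32)$. After
multiplying its roots by $8$ and clearing denominators, the cubic $f_t$
becomes
\[ f(z) = 113(z^3+9z^2+73z) + 73 \cdot 19^2. \]
The elliptic curves $E_f$ and $E'_f$ are defined over $\Q$, are
directly $16$-congruent over $\Q(i)$, and have the same $16$-division
field.

This can be tested by counting points. At the prime $13$, which splits
in $\Q(i)$, both curves have trace of Frobenius $-1$. At the inert prime
$7$ the traces are $5$ and $-3$. Over the field with $49$ elements these
become $11$ and $-5$, which agree modulo $16$.

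\begin{Remark}
\label{rem:overQ}
The traces at $7$ show that the curves in this example are not
$16$-congruent over $\Q$. Our two genus $1$ curves on $Z(16,1)$ are both
defined over $\Q$. However, the curve \eqref{minusq} has no real points,
and $C_2$ has rank $0$ over $\Q$. We do not know whether there is even
one pair of geometrically non-isogenous elliptic curves that are
$16$-congruent over $\Q$. Nor do we know an infinite family of
geometrically non-isogenous $n$-congruent pairs, over a fixed number
field, for any $n \ge 17$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BT}
B. Bakker and J. Tsimerman,
$p$-torsion monodromy representations of elliptic curves over geometric
function fields,
{\em Ann. of Math.} {\bf 184} (2016), 709--744.

\bibitem{F13}
T.A. Fisher,
{\em On families of $13$-congruent elliptic curves},
arXiv:1912.10777.

\bibitem{F17}
T.A. Fisher,
{\em On pairs of $17$-congruent elliptic curves},
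arXiv:2106.02033.

\bibitem{FrQ}
S. Frengley,
Congruences of elliptic curves arising from nonsurjective mod $N$ Galois
representations,
{\em Math. Comp.} {\bf 92} (2023), 409--450.

\bibitem{FrT}
S. Frengley,
{\em Explicit moduli spaces for curves of genus $1$ and $2$},
PhD thesis, University of Cambridge.

\bibitem{Fr12}
S. Frengley,
On $12$-congruences of elliptic curves,
{\em Int. J. Number Theory} {\bf 20} (2024), no.~2; arXiv:2208.05842.

\bibitem{FrH}
S. Frengley,
{\em On the geometry of the Humbert surface of square discriminant},
arXiv:2408.09830.

\bibitem{KS}
E. Kani and W. Schanz,
Modular diagonal quotient surfaces,
{\em Math. Z.} {\bf 227} (1998), 337--366.

\bibitem{KF}
F. Klein and R. Fricke,
{\em Vorlesungen \"uber die Theorie der elliptischen Modulfunctionen},
Vol.~I, Teubner, Leipzig, 1890.

\bibitem{KL}
D. Kriz and C. Li,
Goldfeld's conjecture and congruences between Heegner points,
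{\em Forum Math. Sigma} {\bf 7} (2019), e15.

\end{thebibliography}

\end{document}
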